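\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem~\ref{t:main}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\pair}[2]{(#1\overset{\iota}{\to}#2)}

\begin{document}

\title[A counting proof for the relative Rips machine]
{A counting proof of the main theorem on the relative Rips machine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wang's theorem that the relative Rips machine
turns an immersion of a minimal component into a surface or thin
component into a finite cover. One measure count finds the cover over
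the set where the immersion has the largest multiplicity. We also
determine in what sense the two components have the same type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An action of a finitely presented group on an $\R$-tree can be resolved
by a \emph{band complex}, a $2$-complex whose foliated part is a
\emph{union of bands}. The Rips machine \cite{BF,GLP} sorts the
components of that part into simplicial and minimal ones, and the
minimal ones into surface, toral and thin types. We write $\overline Y$
for a union of bands $Y$ with its annuli (the bands of weight $0$) left
out.

To compare the action of a group with that of a subgroup, Wang \cite{W}
considers \emph{pairs of components} $\pair{Y}{Y'}$, where $\iota$ is a
locally injective morphism, and builds a \emph{relative Rips machine}
that simplifies both members at once. We give a simpler proof of the
main result, \cite[Theorem 5.10]{W}.

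\begin{mainthm}[Part I]
In a pair of components $\pair{Y}{Y'}$ with minimal target, the source
is simplicial, or else it is minimal and has the type of the target.
\end{mainthm}

\begin{mainthm}[Part II]
Suppose that $Y'$ is surface or thin. Then $Y$ is surface or thin if and
only if the relative Rips machine reaches a pair $(Y^*\to Y'^*)$ for
which $\overline{Y^*}\to\overline{Y'^*}$ is a finite cover.
\end{mainthm}

The type of the source is understood as in Wang's proof. Over a surface
or thin target it is the type of the complex into which the machine
converts $Y$. Over a toral target it is read from the minimal subtree of
$\pi_1(Y)$ in the tree dual to $Y'$, and toral means a line with dense
orbits \cite[Lemma 5.1]{W}.

One could use instead the \emph{intrinsic} type, found by running the
ordinary Rips machine on $Y$ alone. Appendix~\ref{s:intrinsic} treats
this reading too. Part II remains true. So does Part I when $Y'$ is a
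surface, or is thin with only weight $1$ bands in its standard form. For
toral targets, and for thin targets in general, the intrinsic version of
Part I is false, and we give counterexamples.

Wang's proof shows that the machine makes $\iota$ an ``almost partial
covering map'', completes this to a partial cover, and completes that to
a finite cover in the manner of Stallings \cite{S}. It then uses limit
sets and two-ended leaves to see that the added part collapses. The
closest earlier result is Reynolds' theorem \cite{R} that a finitely
generated subgroup of $F_n$, acting with dense orbits on its minimal
subtree in a very small indecomposable tree, has finite index. Reynolds
also passes to a finite cover. That proof combines Marshall Hall's
theorem, Guirardel's lemma that indecomposability lifts, and the measure
identity \cite[Proposition 6.1]{GLP}.

We share with Reynolds the use of a measure count, but we apply it to
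the multiplicity function of $\iota$. The total width of the bands
equals the length of the real graph in the target, and is at least that
length in the source. Written in terms of multiplicities, these two
facts give the inequality \eqref{e:count}, in which no term is positive.
So every term vanishes. This says that the target collapses onto the set
of largest multiplicity, and that $\iota$ is a cover there. No auxiliary
cover is built, nothing about limit sets or ends of leaves is needed,
and the surface and thin cases are handled together.

Two tools are borrowed, and are proved here for completeness. The
shortest path argument of Lemma~\ref{l:height} comes from the theory of
cost \cite{L2,G2}, and Lemma~\ref{l:processI}(2) is an observation of
Dynnikov and Skripchenko \cite[Proposition 3]{DS}. No result of \cite{W}
is used.

Section~\ref{s:background} recalls the ordinary machine, and
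Section~\ref{s:machine} describes the relative one. The theorem is
proved in Section~\ref{s:output}, which does not depend on the appendix.

\section{Background}\label{s:background}

The cells of a band complex outside its union of bands do not enter the
theorem, so we work with unions of bands throughout.

\begin{definition}
A \textbf{union of bands} $Y$ consists of a \emph{real graph} $\Gamma$,
which is a finite disjoint union of compact intervals called
\emph{segments}, and finitely many \emph{bands} $b\times[0,1]$. The two
\emph{bases} $b\times\{0\}$ and $b\times\{1\}$ of a band are glued
isometrically into $\Gamma$, and count as different even if their images
agree. All intervals are nondegenerate. A band, and each of its bases,
has \textbf{weight} $0$ if the band is an annulus, $\frac12$ if it is a
M\"obius band, and $1$ otherwise. The \emph{fibers} $\{x\}\times[0,1]$
join up to form the \emph{leaves}.

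We call $Y$ a \textbf{minimal component} if, for every $x\in\Gamma$ and
every nonempty open $U\subset\Gamma$, some neighborhood of $x$ in
$\Gamma$ can be pushed across a sequence of bands into $U$. We call $Y$
a \textbf{simplicial component} if it is an interval bundle over a
compact leaf.
\end{definition}

We discard countably many leaves and call the others, with their points
and fibers, \emph{generic}. We discard the leaves that contain an
endpoint of a base or segment, or a loop reversing the transverse
orientation. We do this in all complexes under discussion, and discard
the images and preimages of these leaves as well. We say that $Y$
\emph{has dense leaves} if every generic leaf is dense.

\begin{definition}
The graph $\cG(Y)$ has as vertex set $V$ the generic points of $\Gamma$.
Its edge set $E$ consists of the generic fibers of $\overline Y$, where
two fibers of a M\"obius band with the same endpoints count as one edge.
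Both sets carry Lebesgue measure: $|V|$ is the length of $\Gamma$, and
$|E|$ is the sum of weight times width over all bands. The
\textbf{excess} is $\ex(Y)=|E|-|V|$, and $Y$ is \textbf{balanced} if
$\ex(Y)=0$.

A \emph{strip} is the set of edges in a subband of $\overline Y$. A
\textbf{core} is a subgraph of $\cG(Y)$ that contains a strip and has no
vertex of valence one.
\end{definition}

The Rips machine uses three moves. A \emph{subdivision} splits a band
along a fiber. A \emph{slide} takes a base lying in a base $b$ of
another band and carries it across that band from $b$. A \emph{collapse}
starts from a \emph{free arc} $J$, an arc in a base of positive weight
all of whose vertices have valence one. One first subdivides and slides
so that only one base meets the interior of $J$. This trades the outer
part of a M\"obius band at $J$ for a weight $1$ band and an annulus, and
carries the annuli at $J$ across the band. One then deletes $J$ and the
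subband over it, keeping the closed nondegenerate pieces that remain. In
$\cG(Y)$ this deletes the vertices in $J$ and their edges.

We use the following facts from Bestvina and Feighn \cite{BF}.

\begin{itemize}
\item[(R1)] Subdividing bands and cutting $\Gamma$ along finitely many
leaves splits any union of bands into minimal and simplicial components
\cite[Proposition 4.8, Lemma 6.1]{BF}. If $Y$ has dense leaves there is
just one, and its type is called the type of $Y$.

\item[(R2)] The machine applies Process I, a collapse from a maximal
free arc, whenever there is a free arc. Otherwise it applies Process II,
which consists of slides and a collapse. Both keep a minimal component
minimal. Neither increases the \emph{complexity}
$\sum_K\max(0,s_K-2)$, where $s_K$ is the total weight of the bases in
the segment $K$. Eventually the complexity is constant and only one
process is used; the component is then in \emph{standard form}. It is
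\emph{thin} if that process is Process I. Otherwise it is of
\emph{surface} type if all valences in $\cG$ are $2$, and \emph{toral}
if not. Any minimal component with all valences $2$ is of surface type
\cite[\S\S7--8]{BF}.

\item[(R3)] If Process I runs forever, the largest width of a band of
positive weight tends to $0$ \cite[Proposition 8.12]{BF}. In particular
every strip eventually loses an edge.

\item[(R4)] The tree dual to a toral component, that is, the leaf space
of its universal cover, is a line \cite[\S8]{BF}.
\end{itemize}

\begin{lemma}\label{l:height}
Let $Y$ have dense leaves, and let $A$ be the set of vertices in a
nonempty finite union of intervals. Define the \emph{height} $h(x)$ of a
vertex to be its distance from $A$ in $\cG(Y)$. For $x\in V-A$, let
$e(x)$ be the first edge, in a fixed ordering of the bases, that joins
$x$ to a vertex of height $h(x)-1$.
\begin{enumerate}
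\item The map $e\colon V-A\to E$ is injective and preserves measure.
\item We have $\ex(Y)\ge0$. If $Y$ is balanced, no band of weight $1$
contains a M\"obius band.
\item If $Y$ is minimal, then $h$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By induction on the height, each level set of $h$ is made of
finitely many intervals, on each of which $e$ is an isometry onto a
strip. The map is injective because $x$ is the higher end of $e(x)$.

(2) By (1), $|E|\ge|V|-|A|$, and $|A|$ can be arbitrarily small.
Subdividing a M\"obius band off a weight $1$ band would lower the excess
and keep the leaves dense.

(3) Finitely many open sets cover $\Gamma$, each of which pushes into an
interval of $A$.
\end{proof}

\begin{lemma}\label{l:processI}
Let $Y$ be a minimal component.
\begin{enumerate}
\item If $\cG(Y)$ has no core, then $Y$ is thin.
\item Process I removes any given free arc in finitely many steps.
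\end{enumerate}
\end{lemma}

\begin{proof}
(1) If Process I stopped, what remained would give a core.

(2) The arc $J$ stays free, and Process I continues, until some edge at
a vertex of $J$ is deleted. By (R3) this happens. Leaves are infinite,
so only one end of that edge has valence one. The collapse is therefore
from a maximal free arc that overlaps $J$, and such an arc contains $J$.
\end{proof}

\begin{lemma}\label{l:standard}
A surface or thin component in standard form is balanced. In the thin
case it has no core.
\end{lemma}

\begin{proof}
The integral of the valence over $V$ is $2|E|$, which settles the
surface case. In the thin case run Process I. No leftover piece of a
weight $1$ band is a M\"obius band, since this loss of weight would
lower the complexity. So each collapse only deletes vertices of valence
one with their edges. It preserves the excess, and it cannot delete an
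edge of a core. By (R3) there is no core.

Let $w_K\le|K|$ be the length of the longest base of positive weight in
a segment $K$. At every stage
\[
2\ex\le\sum_K\bigl(s_Kw_K-2|K|\bigr)\le\sum_K(s_K-2)w_K
\le\text{complexity}\cdot\max_Kw_K .
\]
The right side tends to $0$ by (R3). With Lemma~\ref{l:height}(2) this
gives $\ex=0$.
\end{proof}

\section{Relative Rips machine}\label{s:machine}

\begin{definition}
A \textbf{morphism} $\iota\colon Y\to Y'$ embeds each segment
isometrically in a segment, and takes each band to a subband, fiber by
fiber. It is an \textbf{immersion}, or locally injective, if different
bases over the same base are disjoint. It is a \textbf{weak immersion}
if they have disjoint interiors. It \textbf{preserves weights} if each
band has the weight of the band into which it maps. A \textbf{pair of
components} is an immersion between components.
\end{definition}

\subsection{Processes I and II}
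These run the ordinary machine on $Y'$ and lift each move to $Y$. Let
$\iota$ be a weak immersion.

\begin{itemize}
\item To lift a subdivision, subdivide along the preimage of the fiber.

\item Suppose that $c'$ slides across $B'$ from the base $b'$. Along
each interval that is covered by bases over $c'$ but not by bases over
$b'$, attach a new band that ends on a new segment and maps into $B'$.
This is the inverse of a collapse. Subdivide until each base over $c'$
lies in a base over $b'$, and slide it across.

\item To lift a collapse, lift its preparatory moves and then delete the
preimage of what is deleted from $Y'$.
\end{itemize}

The result is again a weak immersion. For a slide, the reason is that
the bands over $B'$ carry distinct generic points to distinct points. If
$Y$ has dense leaves, the deletion in the third item is a sequence of
collapses, since each deleted generic point of $\Gamma$ lies in exactly
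one base. In that case $Y$ changes only by moves and their inverses.

\subsection{Process III}
This is applied when $Y'$ has reached standard form. First split each
M\"obius band of $Y'$ that has a weight $1$ band over it: subdivide it
along its middle fiber, slide one half across the other, and lift these
moves. It becomes a weight $1$ band and an annulus. The target stays
minimal, and $\cG(Y')$ does not change.

To \emph{merge} two segments of $Y$ whose images meet is to identify
their points with equal images. Apply the following operations as long
as possible.

\begin{itemize}
\item \emph{Crush.} Delete a weight $1$ band that lies over an annulus,
and merge the segments carrying its bases.
\item \emph{Fold.} If two bases over the same base meet, merge the
segments carrying the opposite bases, and replace the two bands by one
that maps onto the union of their images.
\end{itemize}

Each operation lowers the number of bands, so the process ends. The
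machine then returns to Process I.

\begin{remark}
This is the machine of \cite[\S\S3--4]{W} with one correction. There a
weight $1$ band over a M\"obius band is crushed directly. The two ends
of a generic fiber of such a band have different images, so $\iota$ does
not descend, and for this reason we split the M\"obius band first. In
\cite{W} the source is also folded, subdivided and collapsed at other
moments before Process III. Such extra operations do not affect the next
lemma, which is all that we use about this stage.
\end{remark}

\begin{lemma}\label{l:machine}
Let $\pair{Y}{Y'}$ be a pair of components with $Y'$ surface or thin.
\begin{enumerate}
\item Process III yields a weight-preserving immersion. Its target is
minimal and has the graph $\cG$ of a standard form of $Y'$.
\item If $Y$ is minimal, every later source has dense leaves.
\item If $Y$ is simplicial, every later source has only compact leaves.
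\end{enumerate}
\end{lemma}

\begin{proof}
(1) No fold is possible, so we have an immersion. No crush is possible,
so only annuli lie over annuli. Only M\"obius bands lie over the
M\"obius bands that were not split, and folds keep them so. A weight $1$
band of the target contains no annulus, and contains no M\"obius band by
Lemmas~\ref{l:standard} and~\ref{l:height}(2). So the bands over it have
weight $1$.

(2) Moves and their inverses preserve density. Crushes and folds map the
real graph continuously onto the new one, taking leaves into leaves.

(3) The transverse distance to the middle leaf of $Y$ is a function that
is constant on leaves and has the form $|x-c|$ on each segment, for some
$c\in\R$. Such a function passes through every lifted move. It also
passes through crushes and folds, since $|x-c|$ is determined by its
values on any interval. So a leaf always meets each segment at most
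twice.
\end{proof}

\section{Machine Output}\label{s:output}

A weight-preserving weak immersion induces a map $\cG(Y)\to\cG(Y')$ that
is injective on the edges at each vertex. This already determines the
type.

\begin{lemma}\label{l:type}
Let $Y\to Y'$ be a weight-preserving weak immersion, and let $Y$ have
dense leaves. If all valences in $\cG(Y')$ are $2$, then $Y$ is of
surface type. If $\cG(Y')$ has no core, then $Y$ is thin.
\end{lemma}

\begin{proof}
In the first case the valence in $\cG(Y)$ is a step function that is at
most $2$. Its average is at least $2$ because $\ex(Y)\ge0$, so it equals
$2$. In the second case $\cG(Y)$ has no core, because the image of a
core is a core. Apply Lemma~\ref{l:processI}(1).
\end{proof}

The next proposition is the main step.

\begin{prop}\label{p:count}
Let $Y\to Y'$ be a weight-preserving immersion, where $Y$ has dense
leaves and $Y'$ is minimal and balanced. Let $d$ be the largest number
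of preimages of a vertex of $\cG(Y')$. After finitely many steps of
Process I we have a weight-preserving immersion under which every vertex
and every edge of the target has exactly $d$ preimages.
\end{prop}

\begin{proof}
Let $V'$ and $E'$ be the vertices and edges of $\cG(Y')$, and let $n$
count preimages. Then $|V|=\int_{V'}n$ and $|E|=\int_{E'}n$. Local
injectivity gives
\begin{equation}\label{e:local}
n(\varepsilon)\le n(x)\le d
\qquad\text{whenever $x$ is an end of the edge $\varepsilon$.}
\end{equation}
Apply Lemma~\ref{l:height} to $Y'$ and $A=\{x\in V':n(x)=d\}$. Let $R$
be the set of edges that are not of the form $e(x)$. Since $Y'$ is
balanced, $|R|=|E'|-|V'-A|=|A|$. Therefore
\begin{equation}\label{e:count}
0\le\ex(Y)=\int_{V'-A}\bigl(n(e(x))-n(x)\bigr)\,dx
+\int_R\bigl(n(\varepsilon)-d\bigr)\,d\varepsilon .
\end{equation}
Both integrands are step functions, and both are nonpositive by
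\eqref{e:local}. So both vanish. In particular every edge of $R$ has $d$
preimages, and by \eqref{e:local} both of its ends lie in $A$. It
follows that the edges at a vertex $x\notin A$ are $e(x)$ and edges
$e(z)$ leading to higher vertices $z$.

Now run Process I. Each vertex over a free arc has an edge, which must
lie over the only edge at its image. So the preparatory moves lift
without new bands, and treat annuli and M\"obius bands in $Y$ exactly as
in $Y'$. No weight $1$ band leaves a M\"obius band behind, by
Lemma~\ref{l:height}(2). Thus the map stays a weight-preserving
immersion, and each step passes to a subgraph of $\cG(Y')$ and its full
preimage.

Suppose that the greatest height of a remaining vertex is $k\ge1$. The
remaining vertices of height $k$ have valence one. They fill finitely
many free arcs, and Process I removes these by
Lemma~\ref{l:processI}(2). The height is bounded, so after finitely many
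steps all remaining vertices lie in $A$. All remaining edges then lie in
$R$.
\end{proof}

It remains to pass from generic leaves to all leaves.

\begin{lemma}\label{l:cover}
Let $\iota\colon Y\to Y'$ be a weight-preserving immersion with $Y'$
minimal. If every vertex and edge of $\cG(Y')$ has exactly $d$
preimages, then $\overline Y\to\overline{Y'}$ is a cover of degree $d$.
\end{lemma}

\begin{proof}
Let $b'$ be a base of $\overline{Y'}$. The bases over $b'$ are disjoint
closed intervals, and they contain every generic point of
$\iota^{-1}(b')$. So they are exactly the nondegenerate components of
$\iota^{-1}(b')$.

For an interior point $p$ of a segment of $Y'$, let $m(p)$ be the number
of segments of $Y$ whose images have $p$ in their interior. If $p$ is
interior to $b'$, then $m(p)$ is also the number of bands whose images
contain the fiber at $p$ and the fibers on both sides of it. So $m$ is
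unchanged when a neighborhood of $p$ is pushed across a band. As $m=d$
off a finite set, minimality gives $m=d$ everywhere.

No segment of $Y$ can therefore end over an interior point $p$, for the
generic points on one side of $p$ would have more than $d$ preimages.
Hence each segment maps onto a segment $K'$, and contains exactly one
full copy of each base of $\overline{Y'}$ in $K'$. This is the covering
property.
\end{proof}

\begin{thm}\label{t:main}
Let $\pair{Y}{Y'}$ be a pair of components with $Y'$ minimal.
\begin{enumerate}
\item[(I)] Either $Y$ is simplicial, or it is minimal and has the type
of $Y'$, in the sense fixed in the introduction.
\item[(II)] Suppose that $Y'$ is surface or thin. Then $Y$ is surface or
thin if and only if the relative Rips machine reaches a pair
$(Y^*\to Y'^*)$ for which $\overline{Y^*}\to\overline{Y'^*}$ is a finite
cover.
\end{enumerate}
\end{thm}

\begin{proof}
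Let $Y'$ be surface or thin. If $Y$ is simplicial, no cover is ever
reached, by Lemma~\ref{l:machine}(3). Let $Y$ be minimal. By
Lemmas~\ref{l:machine} and~\ref{l:standard}, the pair leaving
Process III is a weight-preserving immersion whose source has dense
leaves. Its target is minimal and balanced, with all valences $2$ in the
surface case and no core in the thin case. By Lemma~\ref{l:type} the
source has the type of $Y'$. By Proposition~\ref{p:count} and
Lemma~\ref{l:cover}, finitely many further steps give a cover.

Let $Y'$ be toral and $Y$ minimal. By (R4) the tree $T'$ dual to $Y'$ is
a line. The map $\widetilde Y\to\widetilde{Y'}\to T'$ is equivariant,
constant on leaves and isometric on segments. A dense leaf meets a
segment infinitely often, so some $\pi_1(Y)$-orbit in $T'$ has an
accumulation point. Hence $\pi_1(Y)$ contains arbitrarily short
nontrivial translations. Its minimal subtree is the line $T'$, and its
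orbits there are dense.
\end{proof}

\begin{remark}
Later slides and collapses lift to the cover, so it stays a cover. If
several components of a band complex map into $Y'$, lift every move on
$Y'$ to each of them. The proof applies to each separately, so the
minimal ones are eventually all covers at once.
\end{remark}

\appendix

\section{Intrinsic types}\label{s:intrinsic}

In this appendix all types are intrinsic. We use the coarse geometry of
leaves, from \cite[\S8]{BF} and \cite{G1}; see also \cite[\S5.3]{Be}.
Generic leaves of a surface component are quasi-isometric to lines. As
in \cite[\S5.3]{Be}, we count the toral components with this property,
those of rank $2$, as surfaces. Generic leaves of any other toral
component are quasi-isometric to $\R^k$ with $k\ge2$. Those of a thin
component are quasi-isometric to trees, and uncountably many have one
end. In particular moves preserve the type.

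\begin{prop}
Let $\pair{Y}{Y'}$ be a pair of minimal components.
\begin{enumerate}
\item If $Y'$ is surface or thin, then $Y$ is surface or thin. Hence
Theorem~\ref{t:main}(II) holds for intrinsic types.
\item If $Y'$ is of surface type, then so is $Y$.
\item Let $Y'$ be thin, and suppose that $\iota$ preserves weights when
$Y'$ reaches standard form, as it does if that form has only weight $1$
bands. Then $Y$ is thin.
\end{enumerate}
\end{prop}

\begin{proof}
Run Processes I and II until $Y'$ is standard. This changes $Y$ by moves
only, so (3) follows from Lemmas~\ref{l:standard} and~\ref{l:type}.

The graph $\cG(Y')$ is a forest. Otherwise a cycle would push to a
family of parallel cycles. A narrow strip could then be deleted without
disconnecting any leaf, and the proof of Lemma~\ref{l:height}(2) would
give $\ex(Y')>0$. The map $V\to V'$ is at most $d$-to-one for some $d$,
and sends adjacent vertices to equal or adjacent ones. Let $L$ be a
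component of $\cG(Y)$.

(1) Suppose that $L$ is quasi-isometric to $\R^k$ with $k\ge2$. Then
there is $M$ such that, after any $d$ or fewer vertices are deleted from
$L$, one component contains all but at most $M$ vertices of $L$. Take a
finite set $S$ of more than $2M$ vertices of $L$. The image tree has a
vertex $v$ such that no branch at $v$ receives more than half of $S$.
Deleting $\iota^{-1}(v)$ gives a contradiction. So $Y$ is not toral.

(2) The components of $\cG(Y')$ are lines. Let $W$ be a finite interval
in one of them. Call a component of the subgraph spanned by
$\iota^{-1}(W)$ a \emph{crossing} of $W$ if its image contains every
vertex of $W$. Choose $W$ with the fewest crossings. Nearby parallel
copies of $W$ have the same number.

The image of $L$ contains a half-line. By Lemma~\ref{l:height}(3) this
half-line contains such a copy $W_0$, so $L$ contains a crossing of
$W_0$. If $W_1\supset W_0$, then the crossings of $W_1$ are disjoint,
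each contains a crossing of $W_0$, and there are at least as many of
them. So every crossing of $W_0$ extends to one of $W_1$. Hence $L$ maps
onto the whole line, and has at least two ends. So $Y$ is not thin, and
by (1) it is of surface type.
\end{proof}

In the remaining two cases the intrinsic types can differ.

\begin{example}[Toral target]
Take an exchange of four intervals that reverses their order, with
rationally independent lengths. Its suspension $Y$ is a minimal
component \cite{K}, a surface of genus $2$. Its four bands translate by
rationally independent amounts. Form $Y'\supset Y$ by adding a fifth
band that translates by an amount independent of these. Then $Y'$ is
minimal, $\ex(Y')>0$, and total translation embeds $H_1(Y')=\Z^5$ in
$\R$.

The Rips machine creates no M\"obius band in $Y'$, by orientability.
Until it creates an annulus, its steps are homotopy equivalences that
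preserve this embedding and the excess. But an annulus would carry a
nonzero class with zero translation. So the excess stays positive, and
$Y'$ is toral, of rank $5$, by Lemma~\ref{l:standard}.
\end{example}

\begin{example}[Thin target with annuli]
This is modelled on Dynnikov's passage from thin complexes to surfaces
\cite{D}. Take a thin component \cite{L1} in standard form, split its
M\"obius bands and omit its annuli. The result $Z$ is thin, and its
generic leaves are infinite trees. Order the bases of $Z$ cyclically,
and walk around these trees: follow an oriented edge arriving at a
vertex by the next edge out of that vertex. This is a piecewise
isometric permutation of the oriented edges, with no finite orbit. Its
suspension has all valences $2$ and maps to $Z$ by a morphism. By (R1)
we obtain a surface component $Y$ with a morphism to $Z$.

Form $Y'$ by attaching to $Z$ a new annulus along the image of each base
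of $Y$. Cut each band of $Y$ horizontally into three. Send the middle
third where the band went, and the outer thirds around the corresponding
new annuli. This is an immersion of the surface component $Y$ into the
thin component $Y'$. By Theorem~\ref{t:main}, the crushes and folds of
Process III turn $Y$ into a thin complex.
\end{example}

\end{document}
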